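# Universal triangulations of polynomial size for all orientable polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarus and Tallerie constructed one triangulation of the torus that realizes every flat torus as an embedded polyhedron in $\mathbb R^3$. They asked whether other moduli spaces have such universal triangulations. We prove that for every $g$ and $n$, one triangulation with $(g+n+2)^{O(1)}$ triangles realizes every closed orientable polyhedral surface of genus $g$ with at most $n$ cone points. The cone angles and the metric are unrestricted.

## 1. Introduction

A *polyhedral surface* is a closed connected surface glued from finitely many Euclidean triangles. Its *cone points* are the points of total angle different from $2\pi$. Let $\mathcal P(g,n)$ be the class of orientable polyhedral surfaces of genus $g$ with at most $n$ cone points. Thus $\mathcal P(1,0)$ is the class of flat tori.

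A simplicial triangulation *realizes* $S$ if it has an embedding in $\mathbb R^3$, affine on each triangle, whose image is intrinsically isometric to $S$.

### Previous results

- Burago and Zalgaller [BZ] proved that every orientable polyhedral surface is realized by some triangulation. The size of their triangulation depends on the metric.
- Lazarus and Tallerie [LT] found one triangulation, with 2434 triangles, that realizes all flat tori. They asked for universal triangulations of other moduli spaces, in particular strata of translation surfaces.
- Schwartz [S] showed that an embedded polyhedral flat torus needs at least 8 vertices. Following [DS] and [L], Doyle, Lander, Schwartz and Trettel [DLST] found an 8-vertex triangulation that realizes all flat tori.

So the optimal size for flat tori is known. To my knowledge, no universal triangulation was known for any stratum of genus $g\ge2$, nor any metric-independent bound on the number of triangles for general $\mathcal P(g,n)$.

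### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $g,n\ge0$, some simplicial triangulation with at most $(g+n+2)^C$ triangles realizes every surface in $\mathcal P(g,n)$.*

A translation surface of genus $g$ has at most $2g-2$ cone points. We therefore obtain an answer to the question of [LT].

**Corollary.** *For each $g\ge2$, one triangulation with $g^{O(1)}$ triangles realizes all translation surfaces of genus $g$, in all strata simultaneously.*

Every cone point must be a vertex, so a surface with $n$ cone points needs at least $2n+4g-4$ triangles. Theorem 1 is thus optimal up to the exponent. I do not compute $C$, and for flat tori the bound of [DLST] is much smaller.

The main step is a uniform version of the Burago–Zalgaller theorem.

**Theorem 2.** *Every $S\in\mathcal P(g,n)$ has a piecewise linear isometric embedding in $\mathbb R^3$ with $(g+n+2)^{O(1)}$ triangles.*

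Section 3 cuts $S$ into pieces of controlled geometry, joined by annuli that may be arbitrarily long. Section 4 places small, almost conformal copies of the pieces in space. Sections 5 and 6 fold the annuli and the pieces isometrically. Section 7 deduces Theorem 1.

Several ideas are borrowed. The corrugations are those of Nash and Kuiper [N, K]. Coning Voronoi cells and pleating their edges comes from Zalgaller [Z1] and Burago–Zalgaller [BZ]. Antiprisms appear in the torus constructions of [Z2, LT]. We also use Bieberbach's commutator argument, a quantitative Morse argument in the spirit of Yomdin, and a perturbation of nets in the spirit of Boissonnat, Dyer and Ghosh. The versions needed are proved below.

## 2. Conventions

Fix $S\in\mathcal P(g,n)$, orient it, and put $N=g+n+2$. Let $\Sigma$ be the set of cone points, or one arbitrary point if there are none. Put $d(x)=\operatorname{dist}(x,\Sigma)$. By Gauss–Bonnet, the angles at $\Sigma$ sum to at most $4\pi N$.

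- A number is **tame** if its absolute value is at most $N^C$ for an absolute constant $C$. A positive number is **moderate** if it and its reciprocal are tame.
- A smooth map is **tame** if, for each $k$, its derivatives up to order $k$ are bounded by $N^{C_k}$. On $S\setminus\Sigma$ we use Euclidean charts.
- A **tame diffeomorphism** also has a tame inverse. A **tame embedding** $F$ also satisfies $|F(x)-F(y)|\ge c\operatorname{dist}(x,y)$ with $c$ moderate.
- "At scale $s$" means after dividing all lengths by $s$.

Tameness is preserved by boundedly many products, compositions, and inversions of diffeomorphisms with moderate Jacobian. Our construction has a bounded number of stages, each treating all parts of $S$ simultaneously. All exponents are therefore absolute.

The notation $O(\cdot)$ hides an absolute constant, and $O^*(\cdot)$ hides a tame factor. That factor never depends on the parameter currently being chosen. Consequently, a parameter required to be sufficiently large or small can be chosen moderate.

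## 3. Decomposing the surface

A **piece** is a compact subsurface $Y\subset S\setminus\Sigma$ which, at some scale $s_Y$, is tamely diffeomorphic to a fixed disc, annulus or pair of pants.

A **band** is an embedded annulus in $S\setminus\Sigma$ with coordinates $(u,t)\in\mathbb R/\mathbb Z\times[0,L]$ and metric
$$dt^2+w(u,t)^2du^2,\qquad w>0\text{ affine in }t.$$
Writing $c(t)=\int w(u,t)\,du$ and $c=\max(c(0),c(L))$, we require that:

- $w(\cdot,t)/c(t)$ is a tame function with moderate values for $t=0,L$, hence for all $t$;
- $c/L$ is tame.

There is no upper bound on $L/c$ or on the ratio of the boundary lengths.

A **cap** is a round cone $dt^2+\theta^2t^2du^2$, $0\le t\le L$, centred at a point of $\Sigma$.

In a band, choose a moderate $\delta\le1$ with $\delta c\le L/6$. The **middle annulus** $|t-L/2|\le\delta c$ is a piece of scale $c$, and the two remaining parts are bands.

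**Proposition 3.** *$S$ is the union of a tame number of pieces, bands and caps with disjoint interiors. Every boundary curve is shared by one piece and one band or cap. The two ends of a band lie on different pieces.*

### Step 1: short loops

Put $\kappa=10^{-4}$ and $\theta_0=10^{-5}$. For $x\notin\Sigma$ and $r=d(x)$, the exponential map $E:B(0,r)\subset\mathbb C\to S\setminus\Sigma$ is a local isometry.

Let $G_x$ be the finite set of isometries $U(z)=az+b$ with $|b|\le r/10$ and $E\circ U=E$ near $0$. This identity then holds on $B(0,0.9r)$. A nontrivial $U$ has no fixed point there, so
$$|a-1|\le |b|/(0.9r).\tag{1}$$

Suppose $G_x$ has a nontrivial element with $|b|\le\kappa r$. Choose one, $T(z)=a_Tz+b_T$, with $|b_T|$ minimal. If $U\in G_x$ has $|b|\le r/50$, then (1) gives
$$|UT(0)-TU(0)|=|(a-1)b_T-(a_T-1)b|<|b_T|.$$
The commutator belongs to $G_x$, so it is trivial. Hence $U$ and $T$ are concentric rotations or are both translations.

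Independent translations would give a local isometry from a closed torus to the connected noncompact surface $S\setminus\Sigma$, which is impossible. By minimality, $U$ is a power of $T$.

Any two points of $B(0,r/100)$ with the same image are related by such a $U$. Therefore $B(x,r/100)$ is isometric to a ball in a cylinder, or in a cone whose apex is at distance at least $0.9r$.

### Step 2: narrow bands and caps

Call a simple closed curve a *neck* if it has constant geodesic curvature, total curvature of absolute value less than $\theta_0$, and length less than $\kappa$ times its distance to $\Sigma$.

By Step 1, a neck is a parallel of the local cone or cylinder. The union of the necks is thus open, and each component is a family of parallel necks indexed by distance $t\in(t_-,t_+)$. A family cannot close up, since $\Sigma\neq\emptyset$, and cannot be infinitely long, since the area is finite. Its length function $c(t)$ is affine, with $|c'|<\theta_0$.

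At each end, either the necks shrink to a point of $\Sigma$, or Step 1 continues the family to a limiting parallel with $c=\kappa\min d$.

Keep the families with $t_+-t_->10\sup c$. At each end of the second kind, remove a collar whose width is the limiting length. What remains is a band or cap, which we call *narrow*.

**Claim.** *If $G_x$ has a nontrivial element with $|b|\le2\theta_0d(x)$ and rotation angle of absolute value less than $\theta_0$, then $x$ is interior to a narrow band or cap.*

Indeed, $T$ satisfies the same bounds. The parallels within $d(x)/200$ of $x$ have length at most $3\theta_0d(x)$, so they are necks. An end of their family is at some distance $\tau\ge d(x)/200$. Its length is at most $3\theta_0d(x)+\theta_0\tau<\tau/100$. So the family is kept, and $x$ is not in a removed collar.

By (1), the claim applies whenever $0<|b|\le\theta_0d(x)/2$. Consequently,
$$B(x,\theta_0d(x)/4)\text{ is a Euclidean disc unless }x\text{ is interior to a narrow part.}\tag{2}$$

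### Step 3: wide bands and caps

We use the standard Voronoi decomposition of $(S,\Sigma)$; see [MS]. Its cells are discs, each a union of Euclidean triangles joining a point of $\Sigma$ to Voronoi edges. There are $O(N)$ edges and vertices, by Euler's formula. Along an edge, $d=\sqrt{a^2+s^2}$ for a constant $a>0$ and a suitable arclength parameter $s$.

Call these numbers $a$, and the values of $d$ at Voronoi vertices, *critical radii*. Put $Q=KN$ for a sufficiently large absolute constant $K$.

If $r_2$ is the smallest critical radius, then $\{d<r_2\}$ consists of round cones. Those of angle less than $\theta_0$ lie in narrow caps, by the claim. In each of the others, take the cap of radius $r_2/8$.

Now let $r_1<r_2$ be consecutive critical radii with $r_2>Q^3r_1$. Let $A$ be a component of $\{r_1<d<r_2\}$. Each Voronoi segment in $A$ has $a\le r_1$ and runs monotonically from level $r_1$ to level $r_2$. So $A$ is an annulus divided into $O(N)$ sectors, and in each sector $d$ is the distance from one centre.

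Develop the universal cover of $A$ into $\mathbb C$, with one centre at $0$. Consecutive centres are at most $2r_1$ apart. Along the level $d=r$, the direction of $\nabla d$ increases on circular arcs and jumps by $-2\arcsin(a/r)$ at Voronoi segments. Let $\theta$ be its total change over one period. Then the holonomy is
$$z\mapsto e^{i\theta}z+b,\qquad |b|=O(Nr_1).$$
The level has length between $r\theta$ and $r\theta+O(Nr_1)$. In particular $\theta\le4\pi N$.

*Suppose $\theta<\theta_0$.* For $r\ge Qr_1$, the level has length less than $2\theta_0r$, and $|\theta|<\theta_0$. Its tangent direction varies by less than $1$, so its development does not close. By the claim, $A\cap\{d\ge Qr_1\}$ lies in narrow parts.

*Suppose $\theta\ge\theta_0$.* Some sector has angular width at least $\theta_0/O(N)$ at level $Qr_1$. Beyond that level, its sides move through angles $O(1/Q)$. It therefore contains a radial segment crossing $A'=A\cap\{Qr_1\le d\le r_2/2\}$.

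Put the centre of this sector at $0$ and the segment on the positive real axis. Cut $A'$ along the segment. On the resulting disc, $|z|=d+O(Nr_1)$, and $\nabla d$ is within angle $O(N/Q)$ of the radial direction.

In the coordinates $(\log|z|,\arg z)\in\mathbb R^2$, its boundary consists of two disjoint nearly vertical arcs and two disjoint nearly horizontal arcs. These form a Jordan curve. A local homeomorphism of a closed disc into the plane that is injective on the boundary is injective. So these coordinates embed the cut annulus.

Let $\chi$ be a fixed smooth step from $0$ to $1$, constant near the ends of $[0,1]$. Put
$$\gamma(u)=Re^{i\theta u}+\chi(u)b,\qquad R=2Qr_1.$$
This curve closes smoothly under the holonomy and is tame at scale $R$. Its speed is $R\theta(1+O(N/Q))$ and its curvature is $R^{-1}(1+O(N/Q))$.

Its outward normal segments of length $r_2/8$ sweep out an embedded annulus, by the same Jordan curve argument. This annulus is a band containing $A\cap\{3Qr_1\le d\le r_2/10\}$.

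The bands and caps of this step, together with collars, meet no neck. Such a neck would lie in $A$, or in the round cone, whereas a simple closed curve there has total curvature $\pm2\pi$ or $\pm\theta$.

### Step 4: cutting the remainder

Let $X$ be the closure of the complement of all the bands and caps constructed. In this step, estimates are at the local scale $d$.

Property (2) holds on $X$. Its boundary curves are tame and have disjoint collars of moderate width. Moreover, on $X$ the value of $d$ is within a factor $Q^3$ of a critical radius.

The level $d=r$ has length at most $4\pi Nr$. Thus $\int d^{-2}\,dA$ is tame over the set where $d$ is within a factor $2Q^3$ of a critical radius. By packing, $X$ is covered by a tame number of Euclidean discs and has a tame number of boundary curves.

A partition of unity gives a function $\Phi$ with tame derivatives and $|\Phi-\log d|=O(1)$. We arrange that on each boundary collar it is a constant plus the rescaled distance to the boundary.

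We next make $\Phi$ quantitatively Morse. Cover $X$, apart from thinner boundary collars, by a tame number of small discs. For each disc, add a random quadratic polynomial times a cutoff equal to $1$ on that disc and $0$ near $\partial X$. Take the coefficients independent and uniform in a small moderate interval, so that the gradient remains moderate on the collars.

At each covered point the 2-jet has tame density. The probability that both $|\nabla\Phi|$ and $|\det\operatorname{Hess}\Phi|$ are $O^*(\delta)$ is therefore $O^*(\delta^{5/2})$. A $\delta$-net has $O^*(\delta^{-2})$ points. Hence, for a moderate $\delta$, some choice satisfies
$$\max(|\nabla\Phi|,|\det\operatorname{Hess}\Phi|)\ge\delta\quad\text{everywhere.}$$

By the inverse function theorem, the critical points are moderately separated, hence tame in number. The gradient is moderate outside any moderate neighbourhood of them. Taylor's formula and completion of squares give tame Morse charts of moderate radius. Adding small constants near the critical points, with cutoffs, separates the critical values moderately from one another and from the boundary values.

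Cut along the levels $v\pm\delta_1$ for every critical value $v$, with $\delta_1$ small and moderate. Add a tame number of further levels so that $\Phi$ varies by at most $1$ on each component. Keep all cutting levels moderately separated from one another and from the critical and boundary values.

On each component $Y$, the function $d$ is constant up to a bounded factor. Take one of its values as $s_Y$. There are three cases.

* **No critical point.** Use $\Phi$ and normalized arclength along its levels, measured from one gradient line. The levels have moderate length. Derivatives of the arclength function are integrals of tame functions along levels, plus tame endpoint terms. So these coordinates give a tame diffeomorphism to a fixed annulus.
* **An extremum.** Then $Y$ is a round disc in a Morse chart.
* **A saddle.** Write $\Phi=v+\delta_1(x^2-y^2)$ in a chart containing $\{|x^2-y^2|\le1,\ |xy|\le2\}$. Removing the part $|xy|<1$ of this set from $Y$ leaves two strips foliated by level arcs. On each arc use the length element $\chi\,|d(xy)|+m(\Phi)(1-\chi)\,ds$. Here $\chi$ is a cutoff equal to $1$ for $|xy|\le3/2$ and supported in $|xy|<2$, and $m$ makes the total length $10$. As in the first case, this identifies each strip tamely with a fixed rectangle. The gluing maps come from a fixed finite list, so $Y$ is tamely a pair of pants.

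Finally, thicken each cutting curve to a band of small moderate width, using normal coordinates. Removing these collars leaves pieces. If a band has both ends on one piece, split it using its middle annulus. This proves Proposition 3. ∎

## 4. A smooth model

Call the pieces of Proposition 3 **main pieces**. Split each band into its middle annulus, called an **elbow**, and two remaining bands. Those remaining bands, and the caps, are called **sleeves**. From now on, "piece" means a main piece or an elbow. Each boundary curve of a piece inherits a tame parametrization $\gamma(u)$ from its sleeve.

Fix a small absolute constant $\varepsilon>0$, to be determined in Section 6. A map $F$ is *$\varepsilon$-conformal with factor $\mu$* if, at each point, both singular values of $dF$ lie in $[(1-\varepsilon)\mu,(1+\varepsilon)\mu]$.

### 4.1 Layout

Choose a small moderate $\beta$. Give each band or cap $j$ of Proposition 3 a horizontal unit vector $e_j$, with pairwise angles at least $\beta$. Greedily choose heights $z_Y\in[s_Y,2s_Y]$ for the main pieces such that
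$$|z_Y-z_{Y'}|\ge\beta\max(z_Y,z_{Y'}).\tag{3}$$
Put $O_Y=(0,0,z_Y)$, and let $\eta$ be a sufficiently small absolute multiple of $\beta$.

**Main pieces.** Take a fixed disc, annulus or pair of pants with round cylindrical ends of radius $1$ along equally spaced horizontal rays. Scale it by $\eta$.

Prolong each end as a round tube about a horizontal curve whose polar radius increases to $1$. Between radii $1/4$ and $1/3$, interpolate the polar angles to those of the incident vectors $e_j$, preserving cyclic order. The result is tamely embedded. Scale it by $z_Y$ and translate it by $O_Y$.

This model of $Y$ lies within $2z_Y$ of the vertical axis and within $\beta z_Y/100$ of height $z_Y$. Its boundary circles have centres $O_Y+z_Ye_j$ and radius $\eta z_Y$.

**Elbows.** Suppose band $j$ has length $L$ and joins $Y$ to $Y'$. Put $z=\max(z_Y,z_{Y'})$ and $D=4z+L$. Take the vertical semicircle from $O_Y+De_j$ to $O_{Y'}+De_j$ that bulges in direction $e_j$. The model of the elbow is the round tube of radius $2\eta z$ about this semicircle. The ratio of $z$ to the scale of the elbow is moderate, and so is $D/L$.

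**Space for sleeves.** The sleeve of $j$ at $Y$ has axis $O_Y+\mathbb Re_j$. Write $x$ for the coordinate in direction $e_j$ and $\rho$ for the distance to this axis. Reserve the region
$$W=\{z_Y\le x\le D,\quad \rho\le\min(20\eta x,4\eta z)\}.$$
For a cap, reserve $W=\{x\ge z_Y,\ \rho\le2\eta z_Y\}$.

These sets have the following separation property.

> **(Sep)** The reserved regions are disjoint. At the scale of any piece, its model is at least a moderate distance from all other models and all nonadjacent regions. The distance of a point of the model from an adjacent region is at least a moderate multiple of its distance from their common circle.

To check this, note that elbows and regions with different indices $j$ lie in separated angular sectors about the vertical axis. By (3), distinct main pieces are separated, and so are the two regions of one band.

Next, let $Y''\ne Y$ be a main piece. A point of $W$ with $x\le3z_{Y''}$ has height within $60\eta z_{Y''}$ of $z_Y$. So (3) separates $W$ from $Y''$.

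An elbow is separated from a main piece $Y''$ vertically if $z_{Y''}\ge3z/2$, and horizontally otherwise. Finally, near a common circle, the model leaves the plane of that circle perpendicularly, on the side opposite to $W$.

### 4.2 Boundary parametrizations

Orient all models by their outward normals. For each sleeve, choose an angular coordinate about its axis so that sending $u$ to angle $2\pi u$ respects orientation. Use this coordinate at both ends.

Every piece has an orientation-preserving tame diffeomorphism $F_0$ onto its model, with the required matching of boundary components. We can arrange that $F_0(\gamma(u))$ has angle $2\pi u$ and that $dF_0$ is conformal along the boundary.

For the first condition, interpolate linearly, across a collar, between the identity and a lift of the required circle diffeomorphism.

For the second, precompose in collar coordinates with
$$(u,t)\mapsto\bigl(u+\zeta(t)p(u),\ t+\zeta(t)(q(u)-1)\bigr).$$
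Here $(p,q)$ is the required transverse derivative, so $p$ is tame and $q$ is moderate. Choose $\zeta$ supported in the collar, with $\zeta(0)=0$, $\zeta'(0)=1$, $0\le\zeta\le\delta$ and $-\delta\le\zeta'\le1$. The Jacobian is at least $\min(1,q)-O^*(\delta)$. For small moderate $\delta$, this is a tame diffeomorphism.

### 4.3 Making the models almost conformal

**Lemma 4.** *Let $F:Y\to\mathbb R^3$ be a tame embedding of a piece. Let $a$ be a tame function supported in Euclidean discs of moderate radius whose doubles are disjoint and interior to $Y$. Choose Euclidean coordinates $(x,y)$ in each disc.*

*For every moderate $\delta$, there is a tame embedding $F'$ that equals $F$ outside the support of $a$ and is $\delta$-close to $F$. Its induced metric is within $\delta$ of the metric induced by $F$ plus $a^2dx^2$.*

*Proof.* For $b\in\mathbb R$, choose $A$ with the sign of $b$ so that one period of the graph of $A\sin t$ has length $2\pi\sqrt{1+b^2}$. Parametrize the graph at constant speed from the origin as
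$$(t+\Gamma_1(b,t),\ \Gamma_2(b,t)).$$
The $\Gamma_i$ are $2\pi$-periodic in $t$, vanish at $b=0$, and satisfy
$$(1+\partial_t\Gamma_1)^2+(\partial_t\Gamma_2)^2=1+b^2.$$

The length integral gives $b^2=A^2q(A)$ with $q$ smooth and positive. The derivative $db/dA$ is positive, equals $1/\sqrt2$ at $0$, and tends to $2/\pi$ at infinity. So the $\Gamma_i$ are smooth, and tame on tame ranges of $b$. Also $1+\partial_t\Gamma_1$ is moderate there.

Let $\xi$ be the component of $F_x$ perpendicular to $F_y$, let $\nu$ be the unit normal, and put $b=a/|\xi|$. Define
$$F'=F+\omega^{-1}\bigl(\Gamma_1(b,\omega x)\,\xi+\Gamma_2(b,\omega x)\,|\xi|\nu\bigr).$$
Up to errors $O^*(1/\omega)$,
$$F'_y=F_y,\qquad F'_x=F_x+\partial_t\Gamma_1\,\xi+\partial_t\Gamma_2\,|\xi|\nu.$$
This gives the metric estimate.

For two points at distance at most $\omega^{-1/2}$, freeze $dF,b,\xi,\nu$. This changes the derivative by $O^*(\omega^{-1/2})$. The tangential component of the frozen map has a moderate lower Lipschitz bound, because $1+\partial_t\Gamma_1$ is moderate.

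For more distant points, use the lower Lipschitz bound for $F$ and $|F'-F|=O^*(1/\omega)$. A sufficiently large tame $\omega$ proves the lemma. ∎

The map $F_0$ is $\varepsilon/10$-conformal on a collar of moderate width. Let $\chi$ be a tame cutoff equal to $1$ outside this collar and $0$ on a thinner one. Let $\mathbf g$ be the flat metric. For large tame $K'$, adding $K'\chi^2\mathbf g$ to the metric induced by $F_0$ gives a metric that is everywhere $\varepsilon/5$-conformal to $\mathbf g$.

Cover the support of $\chi$ by small discs centred on a net. Colour them with a bounded number of colours so that discs of one colour have disjoint doubles. A tame partition of unity $\sum\phi_i^2=1$ gives
$$K'\chi^2\mathbf g=\sum_i(\sqrt{K'}\chi\phi_i)^2(dx_i^2+dy_i^2).$$
Apply Lemma 4 twice per colour. This is a bounded number of applications. We obtain a tame $\varepsilon/2$-conformal embedding $F$, equal to $F_0$ near the boundary and still satisfying (Sep).

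### 4.4 Shrinking

Scale the whole layout by a small moderate factor $\lambda$.

Consider a sleeve of intrinsic length $\ell$. Its boundary circles now have radii $r_0,r_1$ with $r_1\ge2r_0$. For a cap, put $r_0=0$. Its **reference frustum** is the surface of revolution about its axis with these radii and slant length $\ell$. When discussing one end, we translate the frustum so that this end lies on its circle.

The generators of the frustum make an angle $O^*(\lambda)$ with the axis. Add to $F$ a radial displacement of $C^1$-size $O^*(\lambda)$, supported in the boundary collars and vanishing on the boundary, to make the piece tangent to these frusta. For small $\lambda$, this preserves tame embeddedness and (Sep).

Write $f$ for the resulting scaled maps. With $\lambda$ small enough, we have (Sep) and:

* **(M1)** On each piece, $f$ is a tame embedding, $\varepsilon$-conformal with a moderate factor $\Lambda\le\varepsilon$.
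* **(M2)** Each $\gamma(u)$ goes to angle $2\pi u$ on its circle. The outward conormal there points along the generator into the reference frustum. The oriented normal is the outward normal of the frustum.
* **(M3)** For a sleeve other than a cap, the distance $H$ between its two circle planes satisfies $H\le\ell/10$, and $\ell/H$ is tame. For every sleeve, $r_1\le\ell/10$.

It remains to choose one large tame integer $M$. A quantity $O^*(1/M)$ is called **negligible**. We choose $M$ last, so negligible quantities are smaller than any moderate bound fixed so far.

## 5. Folding the sleeves

### 5.1 Intrinsic triangles

Consider a sleeve that is not a cap. Write its coordinates as $0\le t\le\ell$, with boundary lengths $c_0\le c_1$. Put $A_i=(i/M,0)$. Develop a neighbourhood of the strip $i/M\le u\le(i+1)/M$. Let $B_i$ be the point at distance $\ell$ from both $A_i$ and $A_{i+1}$, on the side of the sleeve. Then
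$$\operatorname{dist}\bigl(B_i,\ ((i+\tfrac12)/M,\ell)\bigr)=O^*(c_1/M^2).\tag{4}$$

To see this, note that the tangent of the curve $t=0$ turns at rate $(w(u,\ell)-w(u,0))/\ell$. This rate and its derivatives are $O^*(c_1/\ell)$. By Taylor expansion about the middle parameter, the chord $A_iA_{i+1}$ differs in direction from the middle tangent by $O^*(c_1/(\ell M^2))$. Its midpoint is within $O^*(c_0/M^2)$ of the middle point of the arc. The altitude of $A_iA_{i+1}B_i$ is $\ell-O^*(c_0/M^2)$. These three estimates give (4).

The sleeve coordinates extend into collars of the adjacent pieces. By (4), the $u$-coordinates of $A_0,B_0,A_1,B_1,\dots$ occur in cyclic order. Each segment of this zigzag stays between the straight coordinate lines through its endpoints. Hence the triangles
$$A_iA_{i+1}B_i,\qquad B_{i-1}B_iA_i$$
tile an embedded polygonal annulus. All are isosceles, with legs exactly $\ell$. Replace the sleeve by this annulus.

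Replace a cap by the $M$ isosceles triangles joining its centre to equally spaced boundary points.

Each piece $Y$ is correspondingly replaced by a polygonal surface $\widehat Y$. Every boundary vertex $v$ is within $O^*(s_Y/M^2)$ of a point $\gamma(u_v)$, where the parameters $u_v$ have spacing $1/M$. Prescribe its image to be
$$p_v=f(\gamma(u_v)).$$

### 5.2 An embedding of full length

Temporarily move the two circles of a sleeve apart to the distance $H_0$ defined by
$$H_0^2=\ell^2-r_0^2-r_1^2+2r_0r_1\cos(\pi/M).$$
For a cap, place the apex on the axis at this distance. All legs now have their correct length $\ell$.

Consider a triangle with base $vv'$ of length $2a$. By (M1), $|p_v-p_{v'}|<2a$. Put
$$o=\tfrac12(p_v+p_{v'}),\qquad \bar a^2=a^2-\tfrac14|p_v-p_{v'}|^2.\tag{5}$$
Fold the triangle along its altitude. The midpoint of the base must go to a point $m$ in the bisector plane of $p_vp_{v'}$, at distance $\bar a$ from $o$ and $\sqrt{\ell^2-a^2}$ from the apex.

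The squares of these two distances sum to the squared distance from $o$ to the apex. So there are two solutions, each with $m-o$ perpendicular to the altitude. Choose the outer one and call it the **tip** of $vv'$. The direction of $m-o$ differs negligibly from the outward normal of the reference frustum. The legs and altitudes differ negligibly in direction from its generators.

The folded sleeve projects injectively along its axis. Indeed, the meridian half-planes at angles $k\pi/M$ cut space into $2M$ wedges. Each wedge contains two half-triangles sharing a leg. On each wall there is one vertex at radius $r_0(1+O^*(1/M))$ and one at radius $r_1(1+O^*(1/M))$. The projection is a convex quadrilateral with the leg as a diagonal. For a cap, each wedge contains a single half-triangle with its apex on the axis.

### 5.3 Shortening

A cap needs no further change. For any other sleeve, measure the axial coordinate $\xi$ from its main piece. Choose a continuous function $\tau$ with slopes $\pm1$ and $O(H_0/H)$ breakpoints such that
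$$\tau(\xi)=\xi\quad(\xi\le H/3),\qquad \tau(\xi)=\xi-H_0+H\quad(\xi\ge H_0-H/3),$$
and $H/3\le\tau\le2H/3$ in between.

Replace $\xi$ by $\tau(\xi)$. This is a piecewise isometry. It preserves the injective axial projection, so the sleeve remains embedded. Both ends are now in their prescribed positions, and near each end the sleeve has only been translated. By (M3), the number of faces is tame.

The sleeve lies in its reserved region, apart from portions negligibly close to its boundary circles at the scales of the adjacent pieces. For a cap this is immediate. Otherwise $H\ge3\lambda z$ and $r_1=2\lambda\eta z$. The radius is at most $2r_0+3\eta\max(\xi,0)$ on the initial part $\xi\le H/3$, and at most $1.1r_1$ everywhere. These bounds imply the inequalities defining $\lambda W$.

## 6. Folding the pieces

Fix a piece $Y$, at scale $1$. Extend the boundary speed $|\gamma'|$ to a tame function with moderate values, and divide it by $M$ to obtain a mesh size $h$.

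Over distances $O^*(1/M)$, the relative variation of $h$ is negligible. In local statements we use $h$ as the unit of length. Up to negligible errors, the boundary vertices of $\widehat Y$ are then unit-spaced points on a line.

### 6.1 Choosing sites

Start with the boundary vertices as **sites**. While some $x\in\widehat Y$ is at distance at least $3$ from all sites, add a site in $B(x,1/2)$. Choose it at distance at least $\sigma_0$ from the following curves, formed from earlier sites within distance $20$:

- circles or lines through three sites;
- circles having two sites as a diameter;
- lines through one site perpendicular to the segment joining it to another.

There are boundedly many such curves. Each excludes area $O(\sigma_0)$, so a small absolute $\sigma_0>0$ always permits a choice.

The process ends with $O^*(M^2)$ sites. Every point is within distance $4$ of a site. Distinct sites are at least $0.9$ apart, and at least $1.9$ apart unless they are consecutive boundary vertices.

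There is an absolute $\sigma>0$ with the following property.

> **(G)** Every Voronoi vertex in $\widehat Y$ has exactly three nearest sites. All other sites are farther by at least $\sigma$. The vertex is at least $\sigma$ from the midpoints of the three sides of their triangle.

Indeed, three points at mutual distances at least $0.9$ on a circle of radius at most $4$ form a uniformly nondegenerate triangle. In particular, they cannot all be boundary vertices. If (G) failed for arbitrarily small $\sigma$, a limiting configuration would consist of four such concyclic points, or three forming a right angle. The last of them to be chosen would violate the selection rule.

Each Voronoi edge has length at least $\sigma/2$. It joins two Voronoi vertices, or joins one to the midpoint of a boundary side. The triangles joining each edge to its two sites tile $\widehat Y$.

### 6.2 The Voronoi diagram in space

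For an interior site $v$, put $p_v=f(v)$. The images of the boundary sites have already been prescribed. A *nearest site* of $P\in\mathbb R^3$ means a site $v$ of this piece minimizing $|P-p_v|$.

Fix $v$, and put the intrinsic origin at $v$ and the spatial origin at $p_v$. Let $\nu$ be the oriented unit normal at $p_v$ and $\Lambda$ the conformal factor there. By (M1), there is a linear isometry $J$ onto the tangent plane such that
$$p_x=\Lambda(Jx+O(\varepsilon))\tag{6}$$
for all sites $x$ within distance $100$.

All other sites have $|p_x|\ge90\Lambda$. This follows from Taylor's formula up to distance $\sqrt M$, and from tame embeddedness beyond that distance.

Taylor's formula and tame embeddedness also give, for every site $x$,
$$|p_x\cdot\nu|\le O^*(1/M)\,|p_x|^2.\tag{7}$$
If $v$ is a boundary site with outward unit conormal $k$, they give in addition
$$p_x\cdot k\le O^*(1/M)\,|p_x|^2.\tag{8}$$

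Write $P=\Lambda Jy+\zeta\nu$, with $|y|,|\zeta|\le10$, and consider the affine functions
$$\Delta_x(y,\zeta)=\frac{|P-p_x|^2-|P|^2}{\Lambda^2}.$$
For distant sites, (7) and $|p_x|\ge90\Lambda$ give $\Delta_x>0$. For the other sites, (6) and (7) give
$$\Delta_x(y,\zeta)=|y-x|^2-|y|^2+O(\varepsilon),\tag{9}$$
with the error $O(\varepsilon)$ in each coefficient. We choose $\varepsilon$ sufficiently small in terms of the absolute constant $\sigma$.

Let $q$ be a Voronoi vertex of the cell of $v$, at distance $R$ from its three sites. By (9) and uniform nondegeneracy, the points equidistant from their images form a line with $y=q+O(\varepsilon)$ for $|\zeta|\le10$. Map $q$ to the unique point of this line that has $\zeta>0$ and is at distance $R$ from those images.

This choice does not depend on which of the three sites is the origin, because their normals differ negligibly. By (G) and (9), the image of $q$ has exactly those three nearest sites.

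### 6.3 Mapping a Voronoi edge

Consider the edge between $v$ and $v'$, with $|v-v'|=2a$. Parametrize it by signed distance $s\in[s_1,s_2]$ from the midpoint of $vv'$. If it reaches the boundary, take $s_1<s_2=0$. Define $o$ and $\bar a$ by (5).

In the bisector plane of $p_vp_{v'}$, take Cartesian coordinates $(\xi,\zeta)$ centred at $o$. The $\zeta$-axis follows the projection of $\nu$, and the $\xi$-axis points in the direction corresponding to increasing $s$.

Each endpoint of the edge determines a line $\mathcal L_i$ in this plane. For a Voronoi vertex, use the equidistant line just constructed. For a boundary midpoint, use the line through $o$ and its tip $m$. By (9), and by (M2) in the boundary case, these lines satisfy
$$\xi=\Lambda(s_i+O(\varepsilon))\qquad(|\zeta|\le5).\tag{10}$$

Every point strictly between these lines, with $0<\zeta<5$, has exactly $v$ and $v'$ as nearest sites. For the third site at an endpoint, the required inequality holds because the point is on the correct side of $\mathcal L_i$. For any other nearby site, the intrinsic affine function in (9) is bounded below by a positive constant at both endpoints, hence along the edge. The same reasoning shows that a tip has exactly its two sites as nearest sites.

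Use polar coordinates $\xi=r\sin\varphi$, $\zeta=r\cos\varphi$, and put
$$\psi=\arctan(s/\bar a),\qquad r(\psi)=\bar a/\cos\psi=\sqrt{\bar a^2+s^2}.$$
Let $\varphi_i(\psi)$ be the polar angle of the point of $\mathcal L_i$ at radius $r(\psi)$ with $\zeta>0$. By (10), these functions are even, their derivatives are $O(\Lambda)$, and $\varphi_2-\varphi_1$ is between two positive absolute multiples of $\Lambda$.

We use the following elementary construction. Suppose $g_1<g_2$ are $\frac12$-Lipschitz functions on an interval of length comparable to $1$, with gap comparable to a sufficiently small $\Lambda$. Then there is a continuous function with slopes $\pm1$ and $O(1/\Lambda)$ linear parts that starts on $g_1$, ends on $g_2$, and otherwise lies strictly between them.

To construct it, follow slope $1$ from the initial point until reaching the mean of $g_1$ and $g_2$. Do the same backwards from the final point. Divide the remaining interval into parts shorter than a quarter of the minimum gap. On each part, join the endpoint values of the mean by two segments of slopes $1$ and $-1$.

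If $0\notin(s_1,s_2)$, apply this construction to $\varphi_1,\varphi_2$. Otherwise put $\bar\varphi=(\varphi_1+\varphi_2)/2$. Apply it to $\varphi_1,\bar\varphi$ for $\psi\le0$ and to $\bar\varphi,\varphi_2$ for $\psi\ge0$. By (G), both intervals are long enough. Call the resulting function $\varphi(\psi)$.

Map the edge by
$$s\longmapsto\text{the point with polar coordinates }(r(\psi),\varphi(\psi)).$$
This curve has the prescribed endpoints. It is simple: equal radii at distinct parameters require opposite values of $\psi$, and those points lie on opposite sides of the even function $\bar\varphi$.

On each linear part, $\varphi=\pm\psi+\text{constant}$. The curve there is congruent to a part of the line $r=\bar a/\cos\psi$, so it is a straight segment with arclength $s$. Its squared distance from either $p_v$ or $p_{v'}$ is
$$\bar a^2+s^2+\tfrac14|p_v-p_{v'}|^2=a^2+s^2,$$
which is the intrinsic squared distance.

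Cone each segment to $p_v$ and to $p_{v'}$. All three side lengths of every triangle are preserved. We obtain a continuous piecewise isometric map of $\widehat Y$, with a tame number of triangles, agreeing with the sleeves on the boundary.

### 6.4 Injectivity

**Within a piece.** The Voronoi graph is mapped injectively. Each edge is simple, and the set of nearest sites of an image point identifies its edge or vertex.

If $v$ is a nearest site of $P'$, then it is the unique nearest site of every point of $[p_v,P')$. Thus the cones from different sites meet only along the mapped Voronoi graph. Also, a ray from $p_v$ contains at most one point of the mapped Voronoi boundary of its cell. So $\widehat Y$ is embedded.

**Between a piece and an adjacent sleeve.** The folded piece stays within $4h$ of the images of its sites. By (Sep), a common point $P$ is within $O^*(1)$ local units of the common circle.

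The point $P$ lies in a half-triangle $\Theta$ of the sleeve having a vertex $p_v$ on that circle. The half-triangle lies in the wedge bounded by the bisector planes between $p_v$ and its two boundary neighbours. Take $p_v$ as origin. By Section 5.2, every point of $\Theta$ at distance $O^*(1)$ has the form
$$\alpha m+tk+O^*(1/M),\qquad 0\le\alpha\le1,\quad 0\le t\le O^*(1).$$
Here $m$ is a tip adjacent to $v$. It satisfies $m=o+\bar a\nu+O^*(1/M)$, with $|o|\le0.6\Lambda$.

Every site $x$ other than $v$ and its two neighbours has $|p_x|\ge1.8\Lambda$. So (7) and (8) give
$$|P-p_x|^2-|P|^2\ge(1-O^*(1/M))|p_x|^2-1.3\Lambda|p_x|>0.$$
Hence $v$ is a nearest site throughout this portion of $\Theta$. A tie occurs only with one neighbour $v'$, on the altitude starting at the tip $m$ of $vv'$.

Since $P$ also lies on the folded piece, it belongs to a segment $[p_v,P']$ with $P'$ on the mapped Voronoi boundary of the cell of $v$. Suppose $P\ne p_v$. Then $P'$ lies in the planar sector spanned by $\Theta$ at $p_v$. It also lies in the wedge, at bounded distance from $p_v$. The third side of $\Theta$ is either on a wall of the wedge or far away, so $P'\in\Theta$.

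The point $P'$ has at least two nearest sites. It therefore lies both on the altitude from $m$ and on the mapped Voronoi edge between $v$ and $v'$. Along that altitude the polar angle increases strictly from its value at $m$. Along the mapped edge it is at most that value. Thus $P'=m$, and $P$ lies on the prescribed common boundary.

**All other pairs.** They are disjoint by (Sep). Each folded piece is negligibly close to its model at its own scale, and the same holds for the portions of sleeves outside their reserved regions.

We have embedded $S$, isometrically on each of a tame number of convex polygons. Subdivide their sides at all vertices and cone each polygon from an interior point. This gives a simplicial triangulation of tame size and proves Theorem 2. ∎

## 7. One triangulation for all metrics

**Proposition 5.** *For all $g,m$, there is a simplicial triangulation $\mathcal U$ of the orientable surface of genus $g$, with $(g+m)^{O(1)}$ triangles, such that every simplicial triangulation $\mathcal T$ of this surface with at most $m$ triangles has a linear subdivision isomorphic to $\mathcal U$.*

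We use three published results.

1. For $g\ge1$, there is a system of $2g$ loops, transverse to the edges of $\mathcal T$ and with $O(gm)$ crossings, that cuts the surface into the polygon $a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}$ [LPVV].
2. A plane triangulation with $v$ vertices has a straight-line drawing on an $O(v)\times O(v)$ integer grid [FPP].
3. Suppose a triangulated disc has no interior edge joining two boundary vertices. Then every homeomorphism of its boundary onto the boundary of a convex polygon, affine on each edge, extends to a homeomorphism affine on each triangle. This is Floater's form of Tutte's theorem [F].

*Proof.* Cut along the loops in (1). If $g=0$, cut instead along a short arc crossing one edge, obtaining the polygon $aa^{-1}$. Subdivide the overlay barycentrically twice. The cut surface is then a simplicial disc $D$ with at most $m'=O((g+1)m)$ vertices.

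Join a new vertex to all boundary vertices of $D$, obtaining a triangulated sphere. By (2), draw it with the new vertex at the origin and all vertices in $\{-K,\dots,K\}^2$. Here $K=O(m')$ is independent of $\mathcal T$.

We now build a host graph independent of $\mathcal T$. Take the arrangement of all segments joining points of this grid, viewed on the sphere. Remove a sufficiently small open disc about the origin and add its boundary to the graph. The resulting disc has complexity $O(K^8)$. It contains a subdivided copy of the graph of every possible $D$, together with disjoint paths from the boundary vertices of $D$ to its own boundary.

Subdivide this boundary to have $k$ vertices. Choose $k$ polynomially bounded and divisible by the number of polygon sides, with more than $m'$ vertices per side. Attach a cylindrical grid with $k$ columns and $O(k^2)$ rings. Divide the outer boundary into equal sides and glue them in the prescribed pattern. This gives a fixed cellular graph on the surface of genus $g$.

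For a given $D$, assign its boundary vertices to outer boundary vertices in cyclic order. Send corners to corners and paired vertices to paired vertices. Reflect the drawing first if necessary.

The disjoint paths extend through the cylindrical grid to these targets. To see this, view their ends as fewer than $k$ tokens on a $k$-cycle. Lift the targets in cyclic order so that each token must advance $O(k)$ steps. A token blocking an unfinished token is itself unfinished, and there is an empty position. So some unfinished token can always move. Use one ring for each move.

The host disc is now $D$ with a collar added, and the paths are fibres of that collar. After gluing, the host graph therefore contains a subdivision of the graph of $\mathcal T$, embedded as in $\mathcal T$ up to a homeomorphism of the surface.

Subdivide the host cell decomposition barycentrically twice to make it simplicial, and once more to obtain $\mathcal U$. Each face of $\mathcal T$ corresponds to a triangulated disc in $\mathcal U$. Because of the last subdivision, this disc has no interior edge joining boundary vertices.

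Space the subdivision vertices evenly along each edge of $\mathcal T$, and apply (3) in every face. This realizes $\mathcal U$ as a linear subdivision of $\mathcal T$. ∎

**Proof of Theorem 1.** By Theorem 2, every $S\in\mathcal P(g,n)$ is realized by a triangulation with at most $m=N^{O(1)}$ triangles. Linear subdivision does not change the embedded surface or its metric. Hence the triangulation $\mathcal U$ of Proposition 5 realizes every such $S$, and it has $N^{O(1)}$ triangles. ∎
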